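\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{remark*}{Remark}

\newcommand{\trans}{\mathcal{X}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\trf}[1]{\langle #1\rangle}
\newcommand{\mR}{\mathsf{R}}
\newcommand{\mL}{\mathsf{L}}

\title{The Optimal Cost of Summarizing Deterministic Negotiations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The summary of a negotiation is the input/output relation of the distributed process it describes. Desel, Esparza and Hoffmann showed that a sound deterministic negotiation with $K$ atoms and $L$ outcomes can be summarized with $O(K^3+KL)$ applications of reduction rules, each of which performs at least one union, concatenation or star of relations. We determine, up to logarithmic factors, how many such operations are needed in the worst case. Our first result is that $O(K^{19/13}L^{10/13}\log^5K+KL)$ operations suffice. When the number of results per atom is bounded, this lowers the exponent from $3$ to $29/13<2.231$. Our second result is a matching lower bound for all $L\ge K$, valid for every straight-line computation with these operations. We also show that acyclic weakly deterministic negotiations can require exponentially many operations and rule applications. This answers a question of the same authors in the negative.
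\end{abstract}

\section{Introduction}

A negotiation describes a distributed system as a diagram of \emph{atoms} \cite{ED13,DEH}. In each atom some agents meet, agree on a result, and update their internal states according to a relation, called a \emph{transformer}. The \emph{summarization problem} asks for the relation between the initial and the final states of the whole system.

Desel, Esparza and Hoffmann \cite{DEH} solve this problem for sound deterministic negotiations without exploring the state space. Their algorithm reduces a negotiation with $K$ atoms and $L$ outcomes to a single atom by at most $2K^3+K^2+KL+L$ applications of three rules, called merge, iteration and shortcut. With a fourth rule they also summarize acyclic weakly deterministic negotiations, and they ask whether polynomially many applications suffice for that class.

The rules combine transformers by union, concatenation and Kleene star, in an order that depends only on the diagram. We call any computation of this kind a \emph{summary program}, and we count its operations. Every application of the merge, iteration or shortcut rule performs at least one operation, so this measure is at least as strict as the number of applications.

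In this paper we show that the worst-case number of operations for sound deterministic negotiations is
\[
K^{19/13}L^{10/13}+KL,
\]
up to a factor polylogarithmic in $L$, in the whole range $L\ge K$ (Theorems \ref{thm:main} and \ref{thm:lower}). This improves on the bound of \cite{DEH} by a polynomial factor whenever $L\le K^{2-\varepsilon}$. For $L=O(K)$ the cost drops from $K^3$ to $K^{29/13}$. For $L\ge K^2$ the order of the earlier bound turns out to be optimal up to logarithms.

The saving comes from the idempotence of union. State elimination, which causes the cubic term, generates every execution exactly once. Our programs try many ways of decomposing an execution and only need one of them to succeed. They are not reduction sequences over the rules of \cite{DEH}. The lower bound covers those sequences, as well as any other set of rules built from the three operations.

We also show that determinism cannot be relaxed to weak determinism. Some sound acyclic weakly deterministic negotiations have only summary programs and reduction sequences of exponential length (Theorem \ref{thm:weak}).

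\paragraph{Related work.}
Esparza, Kuperberg, Muscholl and Walukiewicz \cite{EKMW} showed that soundness is NL-complete for deterministic negotiations, and polynomial for a class containing the acyclic weakly deterministic ones. We therefore take soundness as given. Esparza, Muscholl and Walukiewicz \cite{EMW} reduce a wide class of analyses of sound deterministic negotiations to analyses of sequential flow graphs. Section \ref{sec:many} is a version of the decomposition in \cite{DEH,EMW}, with a count of operations.

For one agent, summarization is the path expression problem. Tarjan \cite{Tar} gave almost linear solutions for reducible flow graphs. For general sparse graphs we know of no earlier subcubic bound. The length of expressions without sharing was studied by Ehrenfeucht and Zeiger \cite{EZ}; see also the survey \cite{GH}. Lower bounds for non-adaptive shortest path computations appear in \cite{JS,Epp,HK}, and for iterative methods over semirings in \cite{Fri}.

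We use several known ideas. Sampling vertices that hit long paths goes back to Ullman and Yannakakis \cite{UY}. The worst-case version we need is the expanding graph of Pippenger \cite{Pip}, and restoring a majority of correct copies after each step is in the spirit of von Neumann \cite{vN}. In the lower bound, forcing a star by repeating a cycle is as in \cite{EZ}, and comparing a random path with the subsequences of a fixed list of steps is as in \cite{Epp}.

\paragraph{Applications.}
Theorem \ref{thm:closure} concerns arbitrary directed graphs. It converts a finite automaton with $K$ states and $L\le K^2$ transitions into a regular expression with $O(K^{19/13}L^{10/13}\log^5K)$ distinct subexpressions. It also gives $(\min,+)$ circuits of that size for all-pairs shortest paths with nonnegative weights. It does not apply to non-idempotent quantities such as probabilities.

\paragraph{Structure.}
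Section \ref{sec:defs} recalls negotiations and defines summary programs. Section \ref{sec:weak} treats the weakly deterministic case. Sections \ref{sec:one} and \ref{sec:many} prove the upper bound, first for one agent and then in general. Section \ref{sec:lower} proves the lower bound. Two longer proofs are given in appendices.

\section{Negotiations and Summary Programs}
\label{sec:defs}

\subsection{Syntax and Semantics}

We follow \cite{DEH}. There is a finite set of agents, and each agent $p$ has a nonempty, possibly infinite set $Q_p$ of internal states. An \emph{atom} $n$ has a nonempty set $P_n$ of \emph{parties} and a finite nonempty set of \emph{results}. A pair $(n,r)$ of an atom and one of its results is an \emph{outcome}. Its \emph{transformer} $\trf{n,r}$ is a left-total relation on $\prod_pQ_p$ that reads and changes only the states of the agents in $P_n$. Thus transformers of atoms with disjoint parties commute.

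\begin{definition}
A \emph{negotiation} consists of a finite set of atoms, an initial atom $n_0$ and a final atom $n_f$ in which all agents participate, and a transition function $\trans$. For every outcome $(n,r)$ and $p\in P_n$, the set $\trans(n,p,r)$ consists of atoms with party $p$, and it is empty exactly when $n=n_f$. In the graph with an edge from $n$ to each atom of each $\trans(n,p,r)$, every atom lies on a path from $n_0$ to $n_f$. The negotiation is \emph{acyclic} if this graph is.
\end{definition}

A \emph{marking} $\vx$ assigns a set of atoms to each agent. It \emph{enables} $n$ if $n\in\vx(p)$ for all $p\in P_n$. An outcome $(n,r)$ can then occur, and it replaces $\vx(p)$ by $\trans(n,p,r)$ for all $p\in P_n$. We write $\vx_n$ for the marking that assigns $\{n\}$ to the parties of $n$ and $\emptyset$ to the other agents. The initial marking is $\vx_{n_0}$. A \emph{large step} is an occurrence sequence from it that ends with an outcome of $n_f$.

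A negotiation is \emph{sound} if every atom is enabled at some reachable marking and every finite occurrence sequence from $\vx_{n_0}$ extends to a large step. For a sequence $\sigma$, let $\trf{\sigma}$ be the concatenation of its transformers. The \emph{summary} assigns to each result $r$ of $n_f$ the union of $\trf{\sigma}$ over the large steps $\sigma$ that end with $(n_f,r)$.

An agent $p$ is \emph{deterministic} if $|\trans(n,p,r)|\le1$ always holds. A negotiation is \emph{deterministic} if all its agents are. It is \emph{weakly deterministic} if the atoms of each set $\trans(n,p,r)$ have a common deterministic party.

\subsection{Summary Programs}

\begin{definition}
A \emph{program} is a sequence of gates. A gate is an input, one of the constants $\emptyset$ and identity, or an \emph{operation}: the union or concatenation of two earlier gates, or the star of an earlier gate.

A \emph{summary program} for a negotiation has the outcomes as inputs and one output gate for each result of $n_f$. For every choice of the state sets and transformers, the output gates must evaluate to the summary.
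\end{definition}

If the inputs are read as letters, every gate denotes a language. Its value as a relation is the union of $\trf{\sigma}$ over the words $\sigma$ of that language. If some agent participates in all atoms, we can let its state be a word to which each outcome appends itself. This gives:

\begin{fact}
\label{fact:free}
If some agent participates in all atoms, then the output gate for $r$ of any summary program denotes exactly the set of large steps ending with $(n_f,r)$.
\end{fact}

Every word $w$ of a gate $\gamma$ has a \emph{derivation}, a tree whose nodes carry a gate and a factor of $w$. A union node has one child, a concatenation node has two, and a star node has any number of children with nonempty words. The children carry arguments of the gate of their parent, and their words concatenate to its word. If a node with gate $\gamma'$ derives the factor $u$ of $w=xux'$, then $xu'x'$ is a word of $\gamma$ for every word $u'$ of $\gamma'$. We refer to this as \emph{substitution}.

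\section{Summarizing Weakly Deterministic Negotiations: A Lower Bound}
\label{sec:weak}

A nondeterministic agent can visit several deterministic agents twice and record their choices both times. The set of large steps is then a copy language, to which a standard substitution argument applies.

\begin{theorem}
\label{thm:weak}
For every $k\ge2$ there is a sound acyclic weakly deterministic negotiation with $3k+2$ atoms whose summary programs all have at least $2^{k/2-1}$ operations. Reducing it to one atom with the rules of \cite{DEH} takes $2^{\Omega(k)}$ applications.
\end{theorem}
\begin{proof}
The agents are $b_1,\dots,b_k$ and $p$. Besides $n_0$ and $n_f$ there are atoms $c_i,d_{i,0},d_{i,1}$ with parties $b_i$ and $p$. Atom $c_i$ has results $0$ and $1$, and all other atoms have one result. Agent $b_i$ moves from $n_0$ to $c_i$, after result $x$ to $d_{i,x}$, and then to $n_f$. Agent $p$ is ready in turn for
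\[
\{n_0\},\ \{c_1\},\dots,\{c_k\},\ \{d_{1,0},d_{1,1}\},\dots,\{d_{k,0},d_{k,1}\},\ \{n_f\}.
\]
This negotiation is sound, acyclic and weakly deterministic. Omitting unique results, its large steps are
\[
n_0\,(c_1,x_1)\cdots(c_k,x_k)\,d_{1,x_1}\cdots d_{k,x_k}\,n_f\qquad(x\in\{0,1\}^k).
\]
By Fact \ref{fact:free} a summary program denotes this finite language, so no star node in a derivation has a nonempty word. In the derivation of a large step, descend to a longest child until the word $u$ has length at most $k$. Then $|u|>k/2$.

The two letters with index $i$ are $k$ positions apart, so $u$ contains at most one of them. Hence the letters outside $u$ determine $x$, and by substitution the gate of this node denotes $\{u\}$. The word $u$ fixes at least $k/2-1$ bits of $x$. So one gate serves at most $2^{k/2+1}$ of the $2^k$ vectors, which proves the first claim.

Now consider a reduction with $R$ applications. Each application decreases the number of outcomes by at most one, and one outcome remains at the end. So there are never more than $R+1$ outcomes, and each application performs at most $R+1$ operations. The rules are correct for all transformers, so we obtain a summary program, and $R(R+1)\ge2^{k/2-1}$.
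\end{proof}

\section{Summarizing Deterministic Negotiations: One Agent}
\label{sec:one}

With one agent, a negotiation is a directed graph and its large steps are walks. In this section $G$ is a directed graph without parallel edges, with vertex set $V=\{1,\dots,K\}$ and at most $L$ edges, where $K\le L\le K^2$. The edges are the inputs of our programs. We may assume that $K$ is large.

In all matrices $X$ below, $X(u,v)$ is a set of walks from $u$ to $v$. In all vectors $D$, the entry $D(v)$ is a set of closed walks at $v$. This is evident from each construction, so we only have to prove that no walk is lost. We say that $X$ \emph{contains} a walk if the appropriate entry does.

\subsection{Informal Description}

Every walk is a simple path with closed walks attached to its vertices. We treat the two parts separately.

Long simple paths are obtained by concatenating shorter ones. We do not need all $K^3$ concatenations for this. It is enough to find three suitable vertices, each in a prescribed stretch of $q$ vertices of the path, and about $K^3/q^2$ triples guarantee that. The path must then be extended by about $q$ edges at both ends. Edge-by-edge extension would cost $KLq$. We show that about $KLq^{3/5}$ is enough. Balancing the two costs gives the exponents.

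Closed walks are collected in order of the number of distinct vertices they visit. With almost quadratic additional work we can increase this number by a constant factor.

\subsection{Hubs}

A set \emph{misses} another set if they are disjoint. Put $\kappa=3\ln K+1$.

\begin{lemma}
\label{lem:hubs}
For every $1\le m\le K$ there are sets $H^m_1,\dots,H^m_K\subseteq V$, each of size at most $\kappa K/m$, such that every set of $m$ vertices misses fewer than $m$ of them.
\end{lemma}
\begin{proof}
Let each set consist of $\lceil3K\ln K/m\rceil$ independent uniform samples. A given set of $m$ vertices misses $m$ given sets with probability at most $K^{-3m}$. There are at most $K^{2m}$ choices.
\end{proof}

We fix such \emph{hub sets} for all $m$.

\subsection{Simple Paths}

Let $H\subseteq V$. The \emph{move} $\mR(H,\lambda)$ acts on a matrix $X$ by repeating the following $\lambda$ times: for all $u\in H$ and all edges $e=(v,v')$, add $X(u,v)\,e$ to $X(u,v')$. So it extends the walks that start in $H$ by up to $\lambda$ edges to the right. Symmetrically, $\mL(H,\lambda)$ extends the walks that end in $H$ to the left.

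The \emph{cost} of either move is $\lambda|H|/K$. A \emph{schedule} is a sequence of moves, and its cost is the sum of their costs. A schedule of cost $c$ takes at most $2cKL$ operations. The following lemma is proved in Appendix \ref{app:ext}.

\begin{lemma}
\label{lem:ext}
For every $1\le q\le K$ there is a schedule $\mathcal E_q$ of cost $O(q^{3/5}\log^2K)$ with the following property. If $\alpha w\beta$ is a simple path with $q\le|\alpha|,|\beta|\le4q$ and $X$ contains $w$, then after $\mathcal E_q$ the matrix $X$ contains $\alpha w\beta$.
\end{lemma}

\begin{proposition}
\label{prop:simple}
A matrix containing all simple paths of $G$ can be computed with $O(K^{19/13}L^{10/13}\log^4K)$ operations.
\end{proposition}
\begin{proof}
Let $q=\lceil(K^2/L)^{5/13}\rceil$. Start with the matrix $X$ of the empty walks and the edges, and apply $\mathcal E_{q'}$ for all powers of two $q'\le4q$. Growing paths from their middle vertex, we see that $X$ then contains all simple paths of length at most $16q$.

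Suppose that $X$ contains all simple paths of length at most $\ell$, where $\ell\ge16q$. For $s=1,\dots,3q$ and all $u,v,w\in H^q_s$, add $X(u,v)X(v,w)$ to $X(u,w)$. Then apply $\mathcal E_q$.

We claim that $X$ now contains every simple path $u_0\dots u_n$ with $\ell<n\le3\ell/2$. Consider the vertices with indices in
\[
[q,2q),\qquad[\lfloor n/2\rfloor,\lfloor n/2\rfloor+q),\qquad(n-2q,n-q].
\]
Each of the three sets misses fewer than $q$ hub sets. So some $H^q_s$ with $s\le3q$ meets all three, say in $u_i,u_j,u_k$. The subpaths from $u_i$ to $u_j$ and from $u_j$ to $u_k$ have length at most $\ell$, so their concatenation is added. The schedule $\mathcal E_q$ extends it to the whole path.

After $O(\log K)$ repetitions all simple paths are contained. Each repetition takes
\[
O\bigl(q(\kappa K/q)^3+KLq^{3/5}\log^2K\bigr)=O(K^{19/13}L^{10/13}\log^3K)
\]
operations.
\end{proof}

\subsection{Closed Walks}

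In this subsection $G$ has no self-loops. Fix $7\le\rho\le K$ and put $d=\lfloor\rho/7\rfloor$. A walk is \emph{light} if it visits at most $\rho$ distinct vertices. It is \emph{short} if it is a concatenation of two light walks.

\begin{proposition}
\label{prop:closed}
Suppose that we are given a matrix $Y$ containing all concatenations of four light walks. Then $O(K^2\log K)$ operations suffice to compute, for every $v$, a set of closed walks at $v$ that includes all those with at most $\rho+d$ distinct vertices.
\end{proposition}

We maintain a vector $D$, initially $D(z)=Y(z,z)$, whose entries only grow. We do not try to keep every entry complete. Instead, we make sure that each walk is handled by most entries.

\begin{definition}
A vertex $z$ \emph{absorbs} a walk $w$ in $D$ if $\alpha w\beta\in D(z)$ for all light walks $\alpha$ from $z$ to the start of $w$ and $\beta$ from the end of $w$ to $z$. The vector $D$ \emph{controls} $C\subseteq V$ if every walk inside $C$ is absorbed by all but at most $d$ vertices of $C$.
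\end{definition}

Every vertex absorbs every short walk. In particular, $D$ controls all sets of at most $\rho$ vertices. A walk $w$ that is not short can be written as
\begin{equation}
\label{eq:split}
w=\sigma w'\sigma',\qquad\text{where $\sigma$ and $\sigma'$ each visit exactly $\rho$ vertices.}
\end{equation}
If $w$ lies inside $C$ and $|C|\le\rho+d$, then each of $\sigma,\sigma'$ omits at most $d$ vertices of $C$. Suppose that $z$ lies on both and absorbs $w'$. Cutting $\sigma$ and $\sigma'$ at $z$ gives
\begin{equation}
\label{eq:cut}
w\in(\text{light walk})\;D(z)\;(\text{light walk}).
\end{equation}

A \emph{round} with a set $B\subseteq V$ computes the following, for $v\in B$ and $z\in V$, and then replaces $D$ by $D'$:
\begin{align*}
E(v)&=\Bigl(Y(v,v)\cup\bigcup_{z\in V}Y(v,z)D(z)Y(z,v)\Bigr)^*,\\
F(z)&=D(z)\cup\bigcup_{v\in B}D(z)Y(z,v)E(v)Y(v,z)D(z),\\
D'(z)&=D(z)\cup\bigcup_{z'\in H^d_z}Y(z,z')F(z')Y(z',z).
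\end{align*}

\begin{lemma}
\label{lem:round}
Let $\rho<|C|\le\rho+d$ and $v\in B\cap C$. If $D$ controls $C\setminus\{v\}$, then $D'$ controls $C$.
\end{lemma}
\begin{proof}
We proceed in three steps.

\medskip\noindent\textbf{Claim 1.} $E(v)$ contains every closed walk at $v$ inside $C$.

Such a walk is a concatenation of walks $ewe'$, where $e,e'$ are edges and $w$ lies inside $C\setminus\{v\}$. If $w$ is short, then $ewe'\in Y(v,v)$. Otherwise split $w$ as in \eqref{eq:split}. All but $3d<|C|$ vertices $z\in C$ lie on $\sigma$ and $\sigma'$ and absorb $w'$. For such a vertex, \eqref{eq:cut} gives $ewe'\in Y(v,z)D(z)Y(z,v)$.

\medskip\noindent\textbf{Claim 2.} Every walk $w$ inside $C$ is absorbed in $F$ by all but $4d$ vertices of $C$.

If $w$ avoids $v$, there are at most $d+1$ exceptions. Otherwise write $w=w_1cw_2$, cutting at the first and the last visit to $v$. By Claim 1, $c\in E(v)$. By symmetry it suffices to show that, for all but $2d$ vertices $z\in C$, we have $\alpha w_1\in D(z)Y(z,v)$ for every light $\alpha$ from $z$ to the start of $w$.

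If $w_1$ is short, then $\alpha w_1\in Y(z,v)$, and $D(z)$ contains the empty walk. Otherwise $w_1=w'\sigma e$, where $e$ is an edge, $w'\sigma$ avoids $v$, and $\sigma$ visits exactly $\rho$ vertices. All but $2d$ vertices $z\in C$ lie on $\sigma$ and absorb $w'$ in $D$. Cut $\sigma=\sigma_1\sigma_2$ at such a vertex. Then $\alpha w'\sigma_1\in D(z)$ and $\sigma_2e\in Y(z,v)$.

\medskip\noindent\textbf{Claim 3.} $D'$ controls $C$.

Let $w$ be a walk inside $C$ that is not short, and split it as in \eqref{eq:split}. Let $Z$ be the set of vertices that lie on $\sigma$ and $\sigma'$ and absorb $w'$ in $F$. By Claim 2, $|Z|\ge|C|-6d\ge d$. So for all but $d$ vertices $z$ the set $H^d_z$ contains some $z'\in Z$. Applying \eqref{eq:cut} to $z'$ and $F$ shows that $\alpha w\beta\in Y(z,z')F(z')Y(z',z)$ for all light $\alpha$ and $\beta$ as in the definition. Hence $z$ absorbs $w$ in $D'$.
\end{proof}

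\begin{proof}[Proof of Proposition \ref{prop:closed}]
Perform $2d$ rounds, with $B=H^d_1,\dots,H^d_{2d}$. Each takes $O(\kappa K^2/d)$ operations. We claim that afterwards $D$ controls every set of at most $\rho+d$ vertices.

Suppose that such a set $C_{2d}$ is not controlled. Going backwards, we define sets $C_s$ that are not controlled after round $s$. If $C_s$ meets $H^d_s$, remove one common vertex to obtain $C_{s-1}$; this is justified by Lemma \ref{lem:round}. Otherwise put $C_{s-1}=C_s$. The set $C_0$ is not controlled initially, so $|C_0|>\rho$, and fewer than $d$ vertices were removed. Hence more than $d$ of the sets $H^d_s$ miss $C_s$, and so they miss $C_0$. This contradicts Lemma \ref{lem:hubs}.

Finally, output $Y(v,v)\cup\bigcup_zY(v,z)D(z)Y(z,v)$ for each $v$. A closed walk at $v$ with at most $\rho+d$ vertices is either short, or belongs to one of the products by \eqref{eq:split} and \eqref{eq:cut}.
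\end{proof}

\subsection{All Walks}

\begin{theorem}
\label{thm:closure}
There is a program with $O(K^{19/13}L^{10/13}\log^5K)$ operations that computes, for all vertices $u,v$ of $G$, the set of all walks from $u$ to $v$.
\end{theorem}
\begin{proof}
Replace each vertex by a path of eight vertices, with the incoming edges attached to the first and the outgoing edges to the last. At the end, the new edges are replaced by the empty word. This changes $K$ and $L$ by constant factors. Now there are no self-loops, and for $\rho=7$ all light closed walks are empty.

Suppose that for some $\rho$ we have a vector $D$ containing all light closed walks. Any walk can be written as $c_0e_1c_1\dots e_kc_k$, where $e_1\dots e_k$ is a simple path and the $c_i$ are closed. To see this, cut at the last visit to the first vertex, take one edge, and repeat. If the walk is light, so are the $c_i$.

Form a graph on $V\times\{1,\dots,5\}$ as follows. For $i\le4$ and each edge $e=(u,v)$ of $G$, add an edge from $(u,i)$ to $(v,i)$ labelled $D(u)\,e$. For $i\le4$ and each $u$, add an edge from $(u,i)$ to $(u,i+1)$ labelled $D(u)$. Every concatenation of four light walks from $u$ to $v$ belongs to the label of a simple path from $(u,1)$ to $(v,5)$. So Proposition \ref{prop:simple}, with the labels as inputs, yields a matrix $Y$ containing all these concatenations.

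If $\rho\ge K$, then all walks are light and $Y$ is the result. Otherwise Proposition \ref{prop:closed} provides the vector $D$ for $\rho+\lfloor\rho/7\rfloor$. There are $O(\log K)$ such stages.
\end{proof}

\section{Summarizing Deterministic Negotiations: Several Agents}
\label{sec:many}

Fix a sound deterministic negotiation. For $n\ne n_f$, an \emph{$n$-run} is a finite occurrence sequence from $\vx_n$ without outcomes of $n_f$. It is \emph{maximal} if the marking it reaches enables no atom other than $n_f$. We use one structural result, the uniqueness of targets \cite{DEH}; see also \cite{EMW}.

\begin{proposition}[\cite{DEH}]
\label{prop:target}
In a sound deterministic negotiation, all maximal $n$-runs lead to the same marking, called the \emph{target} of $n$.
\end{proposition}

In \cite{DEH} the sequences may also execute $n_f$. This matters only if all agents participate in $n$. In that case $\vx_n$ is reachable, and by soundness every maximal $n$-run leads to $\vx_{n_f}$.

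Let $\Phi(n)$ be the union of $\trf{\sigma}$ over all maximal $n$-runs $\sigma$. If $\vy$ enables an atom $m\ne n_f$, the \emph{jump} at $m$ moves the parties of $m$ to their places in the target of $m$. All markings below assign at most one atom to each agent.

\begin{lemma}
\label{lem:jump}
Let $\vy$ enable $m\ne n_f$. Let $\sigma$ lead from $\vy$, without executing $n_f$, to a marking that enables no atom other than $n_f$. Then $\sigma$ can be rearranged into $\sigma'\sigma''$, where $\sigma'$ is a maximal $m$-run, by exchanging adjacent outcomes with disjoint parties.
\end{lemma}
\begin{proof}
Let $m'\ne n_f$ be enabled, with $P_{m'}\subseteq P_m$. Its parties are ready for no other atom, so it stays enabled until it occurs. Hence it occurs in $\sigma$, and the outcomes before its first occurrence involve none of its parties. Move this occurrence to the front. Repeat with the rest of the sequence until no such $m'$ is enabled.
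\end{proof}

The rearrangement preserves $\trf{\sigma}$ and the marking reached. By Proposition \ref{prop:target}, $\sigma''$ starts at the result of the jump at $m$. Soundness and the lemma also show that maximal $m$-runs exist.

\begin{lemma}
\label{lem:once}
A sequence of jumps from a reachable marking uses no atom twice.
\end{lemma}
\begin{proof}
By soundness some occurrence sequence leads from the marking to $\vx_{n_f}$. By Lemma \ref{lem:jump}, every jump consumes a nonempty part of it. So the jumps can be continued until $\vx_{n_f}$ is reached. Under jumps, the next atom of an agent is a function of its current atom. An agent that returned to an atom would therefore never reach $n_f$.
\end{proof}

\begin{theorem}
\label{thm:main}
Every sound deterministic negotiation with $K$ atoms and $L$ outcomes has a summary program with $O(K^{19/13}L^{10/13}\log^5K+KL)$ operations.
\end{theorem}
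\begin{proof}
We may assume $n_0\ne n_f$. The summary for the final result $r$ is $\Phi(n_0)\trf{n_f,r}$. We compute all $\Phi(n)$, treating the sets of parties $P$ in order of size.

Define a graph $G_P$ whose vertices are the atoms $n\ne n_f$ with $P_n=P$, and a sink. For an outcome $(n,r)$ of such an atom, execute $(n,r)$ at $\vx_n$. Then jump at enabled atoms $m_1,\dots,m_k$ with $P_{m_i}\subsetneq P$, for as long as possible. The same steps can be taken from a reachable marking that enables $n$, so $k\le K$ by Lemma \ref{lem:once}.

The resulting marking is either $\vx_{n'}$ for a vertex $n'$ of $G_P$, or it enables no atom other than $n_f$. Accordingly, add an edge from $n$ to $n'$ or to the sink, labelled
\[
\trf{n,r}\,\Phi(m_1)\cdots\Phi(m_k).
\]

Take a walk from $n$ to the sink, and choose a maximal $m$-run for each factor $\Phi(m)$ in its labels. This gives a maximal $n$-run. Conversely, by repeated use of Lemma \ref{lem:jump}, every maximal $n$-run can be rearranged into one of this form. So $\Phi(n)$ is the union of the labels of all walks from $n$ to the sink.

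Computing the labels and merging parallel edges takes $O(KL)$ operations in total. Let $K_P$ and $L_P$ count the atoms and outcomes with parties $P$. Applying Theorem \ref{thm:closure} to $G_P$ takes $O(K_P^{19/13}L_P^{10/13}\log^5K)$ operations. Since $\sum_PK_P\le K$ and $L_P\le L$, the bound follows.
\end{proof}

\begin{remark*}
Given the hub sets, the program can be constructed in polynomial time. The hub sets depend only on the number of vertices and can be drawn at random, as in Lemma \ref{lem:hubs}.
\end{remark*}

\section{Optimality}
\label{sec:lower}

\begin{theorem}
\label{thm:lower}
There is a constant $c$ such that the following holds for all sufficiently large $K$ and all $L\ge K$. Some sound deterministic negotiation with at most $K$ atoms and at most $L$ outcomes has only summary programs with at least
\[
(K^{19/13}L^{10/13}+KL)/\log^cL
\]
operations. If $L\le K^2$, one agent suffices.
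\end{theorem}

The first term dominates for $L\le K^2$, and the second for $L\ge K^2$. The main work is in the first case.

For $1\le k\le g$, the \emph{shift graph} has vertex set $\{0,1\}^g$. Its edges delete the first $k$ bits and append $k$ arbitrary bits. It is strongly connected. We turn it into a sound one-agent negotiation by choosing a vertex as $n_0$ and giving it one further result, which leads to a new atom $n_f$ with one result.

\begin{proposition}
\label{prop:shift}
Let $g$ be sufficiently large, $K=2^g$ and $L=2^{g+k}$. Every summary program for this negotiation has at least $K^{19/13}L^{10/13}/g^{75}$ operations.
\end{proposition}

We prove this in the next two subsections. Put
\[
t=\max\bigl\{\lceil(K^2/L)^{1/13}\rceil,\ g^7\bigr\},\qquad\ell=80t^5,\qquad\eta=g^{-15}.
\]
Since $(K^2/L)^{1/13}\le t\le g^7(K^2/L)^{1/13}$, it suffices to derive a contradiction from a summary program whose number $S$ of operations satisfies
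\begin{equation}
\label{eq:S}
S\le\min\bigl\{\eta t^3KL/2,\ K^3/(g^4\ell^2)\bigr\}.
\end{equation}

\subsection{Cycles and Combs}

By Fact \ref{fact:free} the program denotes the set of large steps. Suppose that a concatenation gate occurs in the derivation of a large step, and that both its children derive nonempty walks of the shift graph, from $u$ to $u'$ and from $u'$ to $u''$. By substitution, the triple $(u,u',u'')$ depends only on the gate. We call it the \emph{type} of the gate, and $u,u''$ its \emph{outer} vertices. Substitution also shows that the children of a star node derive closed walks.

Take a cyclic word of $\ell$ \emph{digits}, each consisting of $k$ bits. For a \emph{position} $p\in\mathbb Z_\ell$, let $v_p$ be the first $g$ bits read from digit $p$ on. The vertices $v_p$ form a closed walk $\Delta$. Two positions are \emph{far} if their cyclic distance is at least $g$. Two sets of positions are far if every position of one is far from every position of the other.

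\begin{definition}
A \emph{comb} is a sequence of arcs of $\mathbb Z_\ell$, all of length between $\ell/9$ and $\ell/2$. Each arc arises from the previous one by a \emph{step}, which moves one end outwards by at least one and fewer than $g$ positions. Each step has a gate whose type lists, in order along the new arc, the vertices at the fixed end and at the old and new positions of the moving end. The gates of successive steps occur in strictly increasing order in the program.
\end{definition}

\begin{lemma}
\label{lem:comb}
Suppose that the $v_p$ are distinct, and that $(v_p,v_{p'},v_{p''})$ is never a type when $p,p',p''$ are pairwise far. Then there is a comb in which one end travels at least $\ell/16$ positions.
\end{lemma}
\begin{proof}
Take a derivation of a large step $x\Delta^Nx'$, with $x,x'$ nonempty and $N>4S$. Call a node \emph{inner} if its word is a nonempty part of $\Delta^N$. An inner child of a star node derives a closed walk, so its length is at least $\ell$.

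We claim that some inner node has length at least $\ell$. The nodes whose words straddle a boundary of $\Delta^N$ lie on two branches, each with at most $S$ such nodes. Their inner children cover $\Delta^N$. If the claim failed, each of these nodes would have at most two inner children, and then $N\ell\le4S\ell$, a contradiction.

From an inner node of length at least $\ell$, descend repeatedly to a longest child. The first node of length at most $\ell/2$ has length greater than $\ell/4$. Continue until the length drops below $\ell/8$. This part of the branch has no star nodes. Whenever a concatenation on it splits its word into two nonempty factors, one of them has length less than $g$, by the hypothesis on types. Read upwards, these splits form a comb whose arcs grow by more than $\ell/8$ in total.
\end{proof}

\subsection{Barriers}

We now choose the cycle so that no such comb exists. Divide the operations of the program into $t^3$ consecutive \emph{slots} of at most $\eta KL$ gates each. Group the slots into $t^2$ consecutive \emph{windows} of $t$ slots. For a set $J$ of slots, $|J|$ denotes their number.

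The \emph{$J$-weight} $w_J(p)$ of a position $p$ is the number of gates in $J$ with outer vertex $v_p$, divided by $L$. The weight of a set of positions is the sum of their weights. Intuitively, the weight bounds how far one end of a comb can travel during $J$ while the other end rests at $p$.

Divide the positions into $40$ \emph{periods}, each consisting of $t^2$ \emph{zones} of $2t^3$ consecutive positions. To the $i$-th zone of every period, assign the windows $i$ and $t^2+1-i$. The following lemma is proved in Appendix \ref{app:cycle}.

\begin{lemma}
\label{lem:cycle}
Under \eqref{eq:S}, the digits can be chosen so that the following hold, where $J$ ranges over all slots and windows.
\begin{itemize}
\item[(a)] The hypotheses of Lemma \ref{lem:comb} are satisfied.
\item[(b)] Every position has weight at most $t^3/g^{11}$ in every window, and at most $t/g^{11}$ in the windows assigned to its zone.
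\item[(c)] Let $I$ be an interval of at most $t^3$ positions. Among any $g^2$ pairwise far subsets of $I$, one has $J$-weight at most $6\eta|J||I|$.
\item[(d)] Let $g^3\le x\le t^3$, and let $I$ be an interval of at most $2x$ positions with $w_J(I)\le x/g^4$. No comb has consecutive steps, all with gates in $J$, during which one end travels at least $x$ positions and the other stays in $I$.
\end{itemize}
\end{lemma}

Fix such a cycle. If every position of an interval $I$ as in (c) has $J$-weight at most $c$, then
\begin{equation}
\label{eq:sum}
w_J(I)\le g^2\bigl(6\eta|J||I|+2gc\bigr).
\end{equation}
Indeed, scan $I$ from left to right. Close a piece as soon as its weight exceeds $6\eta|J||I|$, and then skip $g$ positions. By (c), fewer than $g^2$ pieces are closed.

\begin{lemma}
\label{lem:zone}
Consider consecutive steps of a comb, all with gates in one window. Suppose that during these steps one end stays in a zone to which this window is assigned. Then this end travels fewer than $t^3$ positions.
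\end{lemma}
\begin{proof}
Call it the first end. We claim that in each slot $J$ of the window the second end travels fewer than $t$ positions.

Suppose not, and put $x=\lfloor t/g^3\rfloor\ge g^4$. The first $t$ positions on the way of the second end contain $g^2$ pairwise far intervals of $2x$ positions. By (c), one of them, say $I$, satisfies $w_J(I)\le6\eta t\le x/g^4$. Follow the comb from the moment the second end enters $I$ until one of the ends has travelled at least $x$ positions. Meanwhile the second end stays in $I$, and the first stays in an interval $I'$ of at most $2x$ positions of the zone. By (b) and \eqref{eq:sum},
\[
w_J(I')\le g^2(12\eta x+2t/g^{10})\le x/g^4.
\]
Whichever end has travelled $x$ positions, this contradicts (d). The claim is proved.

So throughout the window $J^*$ the second end stays in an interval $I''$ of at most $t^2$ positions. By (b) and \eqref{eq:sum},
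\[
w_{J^*}(I'')\le g^2(6\eta t^3+2t^3/g^{10})\le t^3/g^4.
\]
Now apply (d) with $x=t^3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:shift}]
By Lemma \ref{lem:comb}, an end of some comb travels at least $5t^5$ positions, so it passes through a whole period. In either direction, window $j$ is assigned to the $j$-th zone that it meets in this period.

Let $\Pi_j$ consist of the steps of the comb from the moment this end enters the $j$-th zone until it has travelled at least $t^3$ further positions. It is then still in the zone. We show by induction that the last step of $\Pi_j$ lies in a window later than $j$. The first step lies in window $j$ or later, trivially for $j=1$ and by induction otherwise. By Lemma \ref{lem:zone}, not all steps lie in window $j$. This proves the assertion, which for $j=t^2$ is a contradiction.
\end{proof}

\subsection{The Whole Range}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
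If $L\le K^2$, choose $g$ with $K/8<2^g\le K/4$, and the largest $k\le g$ with $2^{g+k}+2\le L$. Then $k\ge1$ and $2^{g+k}=\Omega(L)$, so Proposition \ref{prop:shift} applies.

If $L>K^2$, we count. Take $m=\lfloor K/2\rfloor-1$ agents. Agent $i$ has two private atoms $n_{i,0}$ and $n_{i,1}$, each with one result, leading to $n_f$. The atom $n_f$ has one result and $n_0$ has $L-2m-1$. Result $r$ of $n_0$ sends agent $i$ to $n_{i,x(r,i)}$, where $x$ is a binary matrix whose first row is all $0$ and whose second row is all $1$. These $2^{\Omega(KL)}$ negotiations are sound and deterministic.

If every agent records the outcomes in which it participates, then the summary determines $x$. So no two of these negotiations share a summary program. There are only $(S+L)^{O(S+1)}$ programs with at most $S$ operations. Hence one of the negotiations needs $\Omega(KL/\log L)$ operations.
\end{proof}

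\section{Conclusion}

We have shown that summarizing a sound deterministic negotiation by unions, concatenations and stars takes $K^{19/13}L^{10/13}+KL$ operations in the worst case, up to logarithmic factors. For weakly deterministic negotiations the cost is exponential already in the acyclic case.

We have not optimized the powers of the logarithm, and they do not match. The lower bounds concern programs that work for all transformers. They say nothing about algorithms that inspect a particular representation of the transformers. We also leave open the least number of applications of the particular rules of \cite{DEH} needed for sparse deterministic negotiations.

\appendix

\section{Appendix: Extending Paths at Both Ends}
\label{app:ext}

We prove Lemma \ref{lem:ext}. Let $y_0,y_1,\dots$ and $z_0,z_1,\dots$ be sequences of vertices, in each of which any $K$ consecutive terms are distinct. A \emph{state} is a pair $(a,b)$ of indices. Every move leads from each state to itself. In addition, for $0\le j\le\lambda$:
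\begin{itemize}
\item $\mR(H,\lambda)$ leads from $(a,b)$ to $(a,b+j)$ if $y_a\in H$;
\item $\mL(H,\lambda)$ leads from $(a,b)$ to $(a+j,b)$ if $z_b\in H$.
\end{itemize}
A schedule \emph{realizes} $(i,j)$ if, for all such sequences, its moves lead from $(0,0)$ to $(i,j)$. It then leads from any $(a,b)$ to $(a+i,b+j)$. Its \emph{mirror image}, obtained by exchanging $\mL$ and $\mR$, realizes $(j,i)$.

It suffices to realize all pairs in $[q,4q]^2$. Indeed, given $\alpha w\beta$, let $y$ list the vertices of $\alpha$ backwards and $z$ those of $\beta$ forwards. Complete each list to a permutation of $V$ and repeat it periodically. Indices never decrease, so the states on the way to $(|\alpha|,|\beta|)$ describe subpaths of $\alpha w\beta$, and the moves add these subpaths to $X$.

If $q$ is bounded, use $\mL(V,4q)\,\mR(V,4q)$. Otherwise choose a power of two $t$ with $4q\le t^5<128q$. We may assume that $t$ is large enough that $109t^4\le q$ and $28t^3\le K$.

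The idea is that moving one end far is cheap when the other end is in a small hub set. The schedule cannot know where the hub sets meet the path, so we average over offsets.

\begin{lemma}
\label{lem:diag}
Let $f(i,s)\ge0$ for $1\le i\le2M$ and $1\le s\le N$, and suppose that $\sum_sf(i,s)\le F$ for every $i$. For every map $\pi\colon\{1,\dots,N\}\to\{1,\dots,M\}$ there is $0\le\theta<M$ with $\sum_sf(\pi(s)+\theta,s)\le2F$.
\end{lemma}
\begin{proof}
Summing over all $\theta$ counts each pair $(i,s)$ at most once, so the total is at most $2MF$.
\end{proof}

\subsection{A First Schedule}

\begin{lemma}
\label{lem:W}
There is a schedule $\mathcal W$ of cost $O(\kappa t^2)$ that realizes all pairs in $[t^3,64t^3]^2$.
\end{lemma}
\begin{proof}
Let $m=4t$. Consider the schedule consisting of $\mL(V,3m^2)$, then $\mL(V,2m)\,\mR(H^m_s,m^2)$ for $s=1,\dots,3m$, and finally $\mL(V,6m^2)$. Its cost is $O(\kappa m^2)$.

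Cut $y$ into blocks of $m$ terms, numbered from $1$. Each block misses fewer than $m$ hub sets. By Lemma \ref{lem:diag} with $M=N=3m$ and $\pi(s)=s$, there is $\theta<3m$ such that block $s+\theta$ meets $H^m_s$ for at least $m$ values of $s$.

Let the left end visit block $s+\theta$ at stage $s$, stopping in $H^m_s$ whenever possible. Each such stop lets the right end advance by up to $m^2$. So the schedule realizes $(6m^2,j)$ for all $0\le j\le m^3$. Followed by its mirror image, it realizes all pairs in $[6m^2,6m^2+m^3]^2$, which includes $[t^3,64t^3]^2$.
\end{proof}

\subsection{A Faster Schedule That May Fail}

Consider the complete binary tree with leaves $1,\dots,4t$, and identify each node with its set $I$ of leaves. Suppose that every inner node $I$, with children $I_0$ and $I_1$, is given a set $G_I\subseteq V$ of size at most $\kappa K/t$. Define
\[
\mathcal T_{\{s\}}=\mL(H^t_s,6t),\qquad\mathcal T_I=\mathcal T_{I_0}\;\mR(G_I,|I|t)\;\mathcal T_{I_1},
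\]
and let $\mathcal T$ be the schedule of the root. Each level of the tree costs $O(\kappa t)$, so $\mathcal T$ costs $O(\kappa t\log t)$.

\begin{lemma}
\label{lem:tree}
Let $a<a'$ be indices in a segment of $y$ consisting of $2t$ cells of $t$ terms each. Suppose that there are at most $t$ pairs of a cell and a node $I$ such that the cell misses $G_I$. If all states $(a,b')$ with $b\le b'<b+8t^2$ have been reached, then $\mathcal T$ reaches a state $(a',b')$ with $b'$ in the same range.
\end{lemma}
\begin{proof}
Cut this range of $z$ into $8t$ cells of $t$ terms. By Lemma \ref{lem:diag} there is $\theta<4t$ such that cell $s+\theta$ meets $H^t_s$ for at least $2t$ leaves $s$. Call these leaves \emph{good}. Let $Z_I$ be the set of indices in the cells $s+\theta$ with $s\in I$.

We define how a pointer $x$ into $y$ is changed by each node.
\begin{itemize}
\item A good leaf advances it by $6t$. Other leaves do not change it.
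\item An inner node $I$ first applies $I_0$, which takes $x$ to some $x_1\ge x$. The pointer then \emph{retreats} to the last index $x^*\in(x,x_1]$ with $y_{x^*}\in G_I$, or to $x^*=x$ if there is none. Finally $I_1$ is applied to $x^*$.
\end{itemize}

Suppose that all states in $\{x\}\times Z_I$ are reached before $\mathcal T_I$, and that $I$ takes $x$ to $x_2$. We claim that for every $x'\in[x,x_2]$ the schedule $\mathcal T_I$ reaches a state in $\{x'\}\times Z_I$. For a leaf this is immediate. For an inner node, apply the claim to $I_0$. If $x^*>x$, the move $\mR(G_I,|I|t)$ then reaches all of $\{x^*\}\times Z_{I_1}$. If $x^*=x$, these states are reached by assumption. So the claim also applies to $I_1$, and the two applications cover $[x,x_2]$.

Start the pointer at $a$ at the root. If it ever reaches or passes $a'$, the leaf at which this first happens gives the required state. Otherwise all retreats take place inside the segment. The terms skipped by the retreat at $I$ avoid $G_I$. So its length is at most $(2+\mu_I)t$, where $\mu_I$ is the number of cells missing $G_I$. The retreats therefore total at most $(8t+t)t=9t^2$, while the advances total at least $12t^2$. The pointer ends at $a+3t^2>a'$ or beyond, a contradiction.
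\end{proof}

\subsection{Proof of Lemma \ref{lem:ext}}

We use $7t^2$ \emph{rounds}. Round $s$ has its own sets $G_{s,0}$ and $G_{s,I}$, one for each inner node $I$. For these $28t^3$ sets we take members of the family $H^t$ with distinct indices. Round $s$ is the schedule
\[
\mR(H^{t^2}_s,\,t^3+8t^2)\quad\mR(G_{s,0},\,8t^2)\quad\mathcal T^{(s)},
\]
where $\mathcal T^{(s)}$ is the tree schedule with the sets $G_{s,I}$. Divide the rounds into $7t$ \emph{groups} of $t$ consecutive rounds, numbered from $0$.

Let $\mathcal S$ consist of $t$ copies of $\mathcal W$, then the groups, each followed by one copy of $\mathcal W$, and then $t$ more copies of $\mathcal W$. Its cost is $O(\kappa t^3\log t)$. We show that $\mathcal S$ realizes $(44t^4,65t^4+j)$ for every $0\le j\le t^5$.

\medskip\noindent\textbf{Choosing the offset.}
Starting at index $t^4$, cut $y$ into blocks of $t^2$ terms, numbered from $1$. Cut each block into $t$ cells of $t$ terms. Call round $s$ \emph{bad} for block $i$ if there are at least $t$ disjoint pairs consisting of a cell of block $i$ or $i+1$ and one of the sets $G_{s,0},G_{s,I}$. (A pair is disjoint if the cell misses the set.) Each cell misses fewer than $t$ members of $H^t$, so fewer than $2t$ rounds are bad for any block. Put
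\[
f(i,s)=t\cdot[\,s\text{ is bad for block }i\,]+[\,\text{block }i\text{ misses }H^{t^2}_s\,].
\]
Then $\sum_sf(i,s)\le3t^2$. For round $s$ in group $k$, let $\pi(s)=s+2kt\le21t^2$. Lemma \ref{lem:diag} gives $\theta<21t^2$ with $\sum_sf(\pi(s)+\theta,s)\le6t^2$. We call block $\pi(s)+\theta$ the block of round $s$.

A group is \emph{spoiled} if one of its rounds is bad for its block. A round is a \emph{hit} if its group is not spoiled and its block meets $H^{t^2}_s$. Each bad round spoils only $t$ rounds, so there are at least $7t^2-6t^2=t^2$ hits. Write $j=\sum_sj_s$, where $0\le j_s\le t^3$ for hits and $j_s=0$ for all other rounds.

\medskip\noindent\textbf{One group.}
The blocks of group $k$ are consecutive and start at index $c_k=t^4+(\theta+3kt)t^2$. Suppose that the group is not spoiled. In the block of each round $s$, choose an index $a_s$ whose vertex lies in $H^{t^2}_s$ if $s$ is a hit, and in $G_{s,0}$ otherwise. This is possible because the round is not bad, so not all $t$ cells of its block miss $G_{s,0}$.

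From $(a_s,b)$, the first two moves of round $s$ reach all states $(a_s,b')$ with $b+j_s\le b'<b+j_s+8t^2$. By Lemma \ref{lem:tree}, the round then takes the left end to any prescribed index of the next block. So the group takes the left end from its \emph{entry}, the index chosen for its first round, to $c_k+t^3$. Meanwhile the right end advances by the sum of the $j_s$ of the group, plus some $e$ with $0\le e\le8t^3$.

For a spoiled group, let the entry be $c_k$, leave the state unchanged, and put $e=0$.

\medskip\noindent\textbf{Joining the groups.}
After group $k$, the left end is between $2t^3$ and $4t^3$ positions away from the next entry, or from $c_{7t}$ if $k$ is the last group. The following copy of $\mathcal W$ takes it there, and advances the right end by $9t^3-e\in[t^3,9t^3]$.

A sequence of $t$ copies of $\mathcal W$ realizes all pairs in $[t^4,64t^4]^2$. The first such sequence takes the left end to the first entry, which lies in $[t^4,22t^4]$. The last takes it from $c_{7t}\in[22t^4,43t^4]$ to $44t^4$. In each of the two we advance the right end by $t^4$. Altogether the right end advances by $2t^4+7t\cdot9t^3+j=65t^4+j$, as required.

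\medskip
Let $\mathcal E_q$ be $\mathcal S$ followed by its mirror image. It realizes all pairs in $[109t^4,109t^4+t^5]^2$, which includes $[q,4q]^2$. Its cost is $O(\kappa t^3\log t)=O(q^{3/5}\log^2K)$. \qed

\section{Appendix: Choosing the Cycle}
\label{app:cycle}

We prove Lemma \ref{lem:cycle}, using the Lov\'asz Local Lemma in the following form \cite{HSS}. Let $\mathcal A$ be a finite family of events determined by independent variables. For any event $B$, let $\Gamma(B)$ be the set of members of $\mathcal A$, other than $B$, that share a variable with $B$. Suppose that numbers $\xi_A\in(0,1)$ satisfy
\[
\Pr[A]\le\xi_A\prod_{A'\in\Gamma(A)}(1-\xi_{A'})\qquad\text{for all }A\in\mathcal A.
\]
Then with positive probability no event of $\mathcal A$ occurs. Moreover, the distribution $\Pr'$ conditioned on this satisfies $\Pr'[B]\le\Pr[B]\prod_{A\in\Gamma(B)}(1-\xi_A)^{-1}$ for every event $B$ determined by the variables.

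Choose the digits independently and uniformly. Each $v_p$ is uniform and depends only on the digits $p,\dots,p+g-1$. So the vertices at pairwise far positions are independent. For every set $J$ of slots, the expectation of $w_J(p)$ is at most $2\eta|J|$.

\medskip\noindent\textbf{Properties (a) and (b).}
Let $\mathcal A$ consist of the following events, omitting any of probability zero.
\begin{itemize}
\item For $p\ne p'$, the event $v_p=v_{p'}$. It has probability $1/K$, also when the two bit strings overlap.
\item For pairwise far $p,p',p''$, the event that $(v_p,v_{p'},v_{p''})$ is a type. It has probability at most $S/K^3$.
\item For each $p$, the event that its weight over all slots exceeds $t^3/g^{11}$, and the two events that its weight in an assigned window exceeds $t/g^{11}$. By Markov's inequality, each has probability at most $2g^{-4}$.
\end{itemize}
We have $\ell\le80g^{35}K^{5/13}$. Together with \eqref{eq:S}, this shows that the events involving a given digit have total probability at most
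\[
g\bigl(\ell/K+3\ell^2S/K^3+6g^{-4}\bigr)\le g^{-2}.
\]
Every event involves at most $3g$ digits, so the condition of the Local Lemma holds with $\xi_A=2\Pr[A]$. Under $\Pr'$, properties (a) and (b) always hold. Furthermore, for every event $B$ determined by $n$ digits,
\begin{equation}
\label{eq:lll}
\Pr\nolimits'[B]\le(1-2g^{-2})^{-n}\Pr[B]\le e^{4n/g^2}\Pr[B].
\end{equation}
The same bound follows for expectations of nonnegative functions of $n$ digits.

\medskip\noindent\textbf{Property (c).}
Fix $J$ and $I$, and let $n=g^2$. Let $\Psi$ be the sum of $w_J(p_1)\cdots w_J(p_n)$ over all tuples of pairwise far positions in $I$. Each term depends on at most $ng$ digits. By independence and \eqref{eq:lll}, the expectation of $\Psi$ under $\Pr'$ is at most
\[
e^{4n/g}(2\eta|J||I|)^n\le(3\eta|J||I|)^n.
\]
So $\Psi\le(6\eta|J||I|)^n$, except with probability $2^{-g^2}$. The product of the weights of $n$ pairwise far subsets of $I$ is at most $\Psi$, and (c) follows for $J$ and $I$.

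\medskip\noindent\textbf{Property (d).}
Fix $J$, $I$ and $x$, as well as the starting position $p$ and the direction of the travelling end. The ends of a comb are at least $\ell/9$ apart, so we may assume that $p$ is at distance at least $\ell/10$ from $I$. Put $n=\lfloor x/(4g)\rfloor\ge x/(8g)$.

Suppose that (d) fails for these choices. For each $i=1,\dots,n$, the travelling end makes a step that starts at a distance in $[4g(i-1),4g(i-1)+g)$ from $p$. These $n$ steps have distinct gates in $J$, in program order, and each gate has an outer vertex $v_{p'}$ with $p'\in I$. Let $B$ be the event that $w_J(I)\le x/g^4$ and that there are $n$ starting positions, step lengths and gates of this kind, such that each gate matches the two vertices of its step. The event $B$ depends on at most $4x$ digits.

Condition on the digits that determine the vertices of $I$. If $w_J(I)\le x/g^4$, at most $N=\lfloor Lx/g^4\rfloor$ gates are eligible. There are at most $g^{2n}$ choices of starting positions and lengths, and at most $\binom Nn$ choices of gates. The two vertices of a step determine at least $g+k$ bits, so they match a given gate with probability at most $1/L$. Different steps depend on disjoint sets of digits, none of which has been conditioned on. Therefore
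\[
\Pr[B]\le g^{2n}\binom Nn L^{-n}\le\Bigl(\frac{ex}{g^2n}\Bigr)^n\le(8e/g)^n\le2^{-x/(8g)}.
\]
By \eqref{eq:lll} and $x\ge g^3$,
\[
\Pr\nolimits'[B]\le e^{16x/g^2}\,2^{-x/(8g)}\le2^{-g^2/16}.
\]

\medskip
In (c) and (d) there are only $2^{O(g)}$ choices of $J$, $I$, $x$, $p$ and the direction. So all four properties hold simultaneously with positive probability under $\Pr'$. \qed

\end{document}
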